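\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\mathbf e}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title[A de Bruijn--Erd\H os theorem for CSM cycles]{A de Bruijn--Erd\H os theorem for Chern-Schwartz-MacPherson cycles of matroids}
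\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp inequality for the Chern-Schwartz-MacPherson (CSM) cycles of all matroids. In the one-dimensional CSM cycle, the rays of the points carry at least as much weight as the rays of the hyperplanes. For a connected matroid of rank at least three, equality characterizes the finite projective geometries. In rank three this is the Bogomolov-Miyaoka-Yau inequality. In rank four it gives $|c_1c_2|\le 6|c_3|$, which extends to closed tropical threefolds. The proof rests on a local formula for the degrees of CSM cycles that is monotone under extensions. In every rank we also prove a positivity theorem for a polynomial whose lowest coefficient is $\pm\big(\binom{d+1}{2}c_d-c_1c_{d-1}\big)$. The sign of this coefficient is left open for $d\ge4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

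The Chern numbers of a complex projective manifold with ample canonical bundle satisfy the Miyaoka-Yau inequality, and equality characterizes the quotients of the ball \cite{Yau}. Matroids also have Chern classes. These are the Chern-Schwartz-MacPherson (CSM) cycles of L\'opez de Medrano, Rinc\'on and Shaw \cite{LRS}, which are balanced fans supported on the skeleta of the Bergman fan. They glue to give the Chern classes of tropical manifolds \cite{LRS2}. It is natural to ask which sharp inequalities they satisfy, and which matroids play the role of the ball.

In rank three the answer is classical. The number $3c_2-c_1^2$ is the number of lines minus the number of points, so the Bogomolov-Miyaoka-Yau inequality is the theorem of de Bruijn and Erd\H os \cite{dBE,EFU,Mannino}. The connected extremal matroids are the finite projective planes. None of them is representable over $\mathbb C$, so the case of equality cannot be seen by complex geometry.

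In this paper we prove an inequality for CSM cycles of arbitrary rank whose connected extremal matroids are the projective geometries. Let $M$ be a loopless matroid of rank $r=d+1$. Up to the sign $(-1)^{d-1}$, the cycle $\csm_1(M)$ has weight $\beta(M|F)\beta(M/F)$ on the ray of a flat $F$, where $\beta$ is the beta invariant. Our main theorem compares the total weights at the two ends of the lattice of flats.

\begin{restate}{thm:main}
If $M$ has rank $r\ge3$, then
\[
\sum_{\rk p=1}\beta(M/p)\ \ge\sum_{\rk H=r-1}\beta(M|H).
\]
Equality holds if and only if $M$ is disconnected or its simplification is a projective geometry.
\end{restate}

The left side never has more terms than the right side, and usually has far fewer. The inequality is one case of a comparison for the degrees of all the CSM cycles. Up to sign, these degrees are the coefficients of the Tutte evaluation $h_M(x)=T_M(x,0)$. We write $f\preceq g$ if, for every $j$, the sum of the coefficients of $f$ in degrees at most $j$ does not exceed the same sum for $g$.

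\begin{restate}{thm:compare}
For every $1\le k\le r-1$,
\[
\sum_{\rk G=r-k}h_{M|G}(x)\ \preceq\sum_{\rk F=k}h_{M/F}(x).
\]
\end{restate}

The proof imitates the passage from Chern numbers to Chern forms. In Section \ref{sec:local} we distribute the degrees of the CSM cycles over the maximal cones of the Bergman fan, in such a way that the share of a cone can only grow when points are added. In Section \ref{sec:walk} we construct a random walk on the maximal cones which preserves the uniform measure and carries each contraction to a restriction contained in it. The inequality then holds along every trajectory. This pointwise form allows us to settle the case of equality in Section \ref{sec:equality}.

In Section \ref{sec:chern} we turn to the Chern number
\[
\gamma(M):=(-1)^d\Big(\binom{d+1}{2}c_d(M)-c_1c_{d-1}(M)\Big),
\]
which is $3c_2-c_1^2$ for $d=2$. For $d=3$ the main theorem determines its sign.

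\begin{restate}{thm:threefold}
Every compact tropical threefold without boundary satisfies $6c_3\le c_1c_2\le 0$. We have $c_1c_2=6c_3$ if and only if each of its connected local matroids simplifies to some $\PG(3,q)$.
\end{restate}

In any rank, $\gamma(M)$ and the difference between the numbers of hyperplanes and points are the extreme coefficients of the polynomial
\[
D_M(x):=\sum_F\big(h_{M|F}(x)\,\beta(M/F)-\beta(M|F)\,h_{M/F}(x)\big).
\]
Let $W_k$ be the number of flats of rank $k$. By counting the poles of a determinant we obtain a second extension of the de Bruijn--Erd\H os theorem.

\begin{restate}{thm:poly}
If $r\ge3$, then $D_M(x)=\gamma(M)x^2+\dots+(W_{r-1}-W_1)x^{r-1}$, and $D_M(1+y)$ has non-negative coefficients. The polynomial $D_M$ is zero if and only if the lattice of flats is modular.
\end{restate}

These results fall short of a full analogue of Yau's theorem. For $d\ge4$ we do not prove that $\gamma(M)\ge0$, which we state as Conjecture \ref{conj}. We also do not treat the Miyaoka-Yau inequality between $c_1^d$ and $c_1^{d-2}c_2$.

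\subsection*{Previous work}
Chern numbers of matroids were defined by Mannino \cite{Mannino}. She proved the rank three inequality with its case of equality, extending a result of Eterovi\'c, Figueroa and Urz\'ua on line arrangements \cite{EFU}. De Borbon and Panov prove a Miyaoka-Yau inequality for weighted complex arrangements \cite{dBP}. Cheng and Lin obtain inequalities for a different set of Chern numbers, which model the ordinary tangent bundle of the wonderful compactification instead of the logarithmic one \cite{CL}. The degrees of the CSM cycles are log-concave in absolute value by \cite{ADH}.

The inequality $W_1\le W_{r-1}$ is proved in \cite{BK,Greene}, and Greene showed that equality characterizes modular lattices. It is extended to other ranks in \cite{DW,BHMPW}. These results count flats without weights, and point in the direction opposite to Theorem \ref{thm:main}. Linear algebra comparisons between lower and upper intervals go back to Dowling and Wilson \cite{DW} and Kung \cite{KungRadon}. We make no claim of novelty for Lemma \ref{lem:span}, or for the value $x=1$ of Theorem \ref{thm:compare}, which only involves M\"obius numbers.

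Three ideas in the proofs come from elsewhere. Comparing a point with the hyperplanes that avoid it underlies the counting proofs of $W_1\le W_{r-1}$. Averaging over random orders to get a monotone allocation is familiar from cooperative games \cite{Sprumont}. The determinant in Section \ref{sec:det} is a variant of the contravariant form of Schechtman and Varchenko \cite{SV}, with flats replaced by their complements.

\section{CSM cycles and Chern numbers of matroids}

All matroids are finite and loopless, and we only contract flats. We refer to \cite{Oxley} for background. Let $M$ have ground set $E$ and rank $r=d+1$. A \textbf{point} is a flat of rank one, and a \textbf{flag} is a maximal chain of flats
\[
\F=(\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_r=E).
\]
We write $\fl(M)$ for the number of flags and $\e_S\in\R^E$ for the indicator vector of a set $S$. The flags index the maximal cones of the Bergman fan $\B(M)\subseteq\R^E/\R\e_E$. If $F\subset G$ are flats whose ranks differ by two, then there are $m\ge2$ flats $A$ strictly between them, and
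\begin{equation}\label{eq:bal}
\textstyle\sum_A\e_A=\e_G+(m-1)\e_F.
\end{equation}
The numerical invariants below depend only on the lattice of flats, so we pass to simplifications when convenient.

Let $\chi_M$ be the characteristic polynomial, and put
\[
h_M(x)=\sum_j h_j(M)x^j:=(-1)^r\chi_M(1-x).
\]
If $M$ is simple and $p\in E$, then $h_M=x\,h_{M/p}$ when $p$ is a coloop, and $h_M=h_{M\setminus p}+h_{M/p}$ otherwise. The \textbf{beta invariant} is $\beta(M)=h_1(M)$. The empty matroid has $h=1$ and $\beta=0$. For $r\ge1$ we have $\beta(M)\ge0$, with strict inequality exactly when $M$ is connected.

The \textbf{CSM cycle} $\csm_k(M)$ gives the cone of a chain $\emptyset=F_0\subsetneq\dots\subsetneq F_{k+1}=E$ the weight $(-1)^{d-k}\prod_i\beta(M|F_{i+1}/F_i)$. We use three facts from \cite{LRS}. These weights are balanced. A cone of codimension one that lies in $m$ maximal cones has weight $2-m$. Finally,
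\begin{equation}\label{eq:deg}
\deg\csm_k(M)=(-1)^{d-k}h_{k+1}(M).
\end{equation}

Following \cite{Mannino}, we write $c_i=\csm_{d-i}(M)$ and take products in the intersection ring of $\B(M)$. Thus $c_d(M)=(-1)^d\beta(M)$. We abbreviate $w(F):=\beta(M|F)\beta(M/F)$.

\begin{prop}\label{prop:gamma}
For $d\ge2$ we have $(-1)^dc_1c_{d-1}(M)\ge0$ and
\[
2\gamma(M)=\sum_F(r-2\rk F)\,w(F).
\]
\end{prop}

The proof uses the following consequence of Kung's multiplication identity \cite{KungMult}.

\begin{lemma}\label{lem:conv}
We have $\sum_F\beta(M|F)\,h_{M/F}(x)=r\,h_M(x)+(1-x)h_M'(x)$. In particular,
\begin{equation}\label{eq:total}
\textstyle\sum_Fw(F)=(r-1)\beta(M)+2h_2(M).
\end{equation}
\end{lemma}

\begin{proof}
Kung's identity, which is an instance of M\"obius inversion, reads
\[
\chi_M(st)=\sum_Fs^{r-\rk F}\chi_{M|F}(s)\,\chi_{M/F}(t).
\]
For $F\ne\emptyset$ we have $\chi_{M|F}(1)=0$ and $\chi'_{M|F}(1)=(-1)^{\rk F-1}\beta(M|F)$. Differentiating at $s=1$ and setting $t=1-x$ gives the first formula. Its linear coefficient is \eqref{eq:total}.
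\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gamma}]
Fix a basis $B$ and put $\varphi(F)=\rk F-|F\cap B|\ge0$. This vanishes at $\emptyset$ and at $E$. Consider the class $\sum_F\varphi(F)x_F$, where $x_F$ is the divisor class of the ray $\e_F$. In the notation of \eqref{eq:bal}, its weight on a cone of codimension one is
\[
\textstyle\sum_A\varphi(A)-\varphi(G)-(m-1)\varphi(F)=m-2.
\]
So this class is $-c_1$, and $(-1)^dc_1c_{d-1}=\sum_F\varphi(F)w(F)\ge0$.

The hyperplane class is $\sum_{F\ni i}x_F$ for any $i\in E$. Hence $\sum_{F\ni i}w(F)=h_2(M)$ by \eqref{eq:deg}. Summing over $i\in B$ and using \eqref{eq:total}, we get
\[
(-1)^dc_1c_{d-1}=\sum_F\rk(F)\,w(F)-r\,h_2(M)=\sum_F\Big(\rk F-\frac r2\Big)w(F)+\binom r2\beta(M).\qedhere
\]
\end{proof}

\section{A local formula for the degrees of CSM cycles}\label{sec:local}

In this section we distribute the polynomial $h_N$ over the flags of a matroid $N$.

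Let $P$ be the set of points of $N$. For $A\subseteq P$, let $N|A$ be the restriction of $N$ to the points in $A$. If $A$ spans $N$, taking closures identifies the flags of $N|A$ with those flags of $N$ whose flats are all spanned by points of $A$. We call these the \textbf{$A$-flags} of $N$. If $A$ does not span, there are no $A$-flags. For a point $p\notin A$, let
\[
A/p:=\{p\vee a\mid a\in A\}.
\]
This is a set of points of $N/p$, and $(N/p)|(A/p)$ has the same lattice of flats as $(N|(A\cup\{p\}))/p$. A flag $\F$ with $F_1=p$ determines a flag $\F/p$ of $N/p$.

\begin{defi}\label{def:density}
The \textbf{density} $\omega_N(\F)\in\R[x]$ of a flag $\F$ of $N$ is defined by induction on the rank. In rank zero it is $1$. Otherwise let $p=F_1$, order $P$ uniformly at random, and let $B$ be the set of points that precede $p$. Then
\[
\omega_N(\F):=\Ex\big[\varepsilon(B)\,\omega^{B/p}_{N/p}(\F/p)\big],\qquad
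\varepsilon(B):=\begin{cases}1&\text{if $B$ spans $N$,}\\ x&\text{otherwise.}\end{cases}
\]
Here $\omega^A_N(\F)$ means $\omega_{N|A}(\F)$ if $\F$ is an $A$-flag, and $0$ if it is not.
\end{defi}

Note that a new random order is chosen on the points of each contraction. All densities have non-negative coefficients.

\begin{exa}\label{ex:line}
In rank one the density is $x$. Suppose $N$ has rank two and $m$ points. The contribution of an order is $0$ if $p$ comes first, $x^2$ if it comes second, and $x$ otherwise. Every flag therefore has density $(1-\frac2m)x+\frac1mx^2$.
\end{exa}

Recall that $f\preceq g$ means that the power series $(g-f)/(1-x)$ has non-negative coefficients. This relation is preserved by sums, by multiplication by positive scalars, and by multiplication by $x$. If $g$ has non-negative coefficients, then $0\preceq xg\preceq g$.

\begin{thm}\label{thm:local}
The densities of a matroid $N$ have the following properties.
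\begin{enumerate}
\item[(a)] $\sum_\F\omega_N(\F)=h_N(x)$.
\item[(b)] If $A'\subseteq A\subseteq P$, then $\omega_N^{A'}(\F)\preceq\omega_N^A(\F)$ for every flag $\F$ of $N$.
\end{enumerate}
\end{thm}

\begin{proof}
Both statements are trivial in rank zero, and we use induction on the rank.

(a) We may assume that $N$ is simple. Fix an order $p_1,\dots,p_n$ of $P$, and put $B_i=\{p_1,\dots,p_{i-1}\}$ and $N_i=N|B_{i+1}$. Let $s$ be the least index for which $N_s$ has full rank. The point $p_s$ is a coloop of $N_s$, while $p_i$ is not a coloop of $N_i$ for $i>s$. Deletion and contraction give
\[
h_N=\sum_{i\ge s}\varepsilon(B_i)\,h_{N_i/p_i}
=\sum_{i=1}^n\ \sum_{\F:\,F_1=p_i}\varepsilon(B_i)\,\omega^{B_i/p_i}_{N/p_i}(\F/p_i).
\]
The second equality holds by induction. The terms with $i<s$ vanish because $B_i/p_i$ does not span $N/p_i$. Averaging over all orders gives (a).

(b) If $\F$ is not an $A'$-flag, the left side is zero. Otherwise $p=F_1$ lies in $A'$. A uniformly random order of $A$ induces a uniformly random order of $A'$. If $B$ is the set of predecessors of $p$ in $A$, then $B'=B\cap A'$ is its set of predecessors in $A'$. We have $B'/p\subseteq B/p$, and $B$ spans whenever $B'$ does. By induction,
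\begin{equation}\label{eq:termwise}
\varepsilon(B')\,\omega^{B'/p}_{N/p}(\F/p)\ \preceq\ \varepsilon(B')\,\omega^{B/p}_{N/p}(\F/p)\ \preceq\ \varepsilon(B)\,\omega^{B/p}_{N/p}(\F/p).
\end{equation}
Taking expectations gives (b).
\end{proof}

\section{Contractions dominate restrictions}\label{sec:walk}

The goal of this section is the following comparison.

\begin{thm}\label{thm:compare}
Let $M$ be a matroid of rank $r$. For every $1\le k\le r-1$,
\[
\sum_{\rk G=r-k}h_{M|G}(x)\ \preceq\sum_{\rk F=k}h_{M/F}(x).
\]
\end{thm}

We match the flags on the two sides by a random walk. For $1\le i\le r-1$, the \textbf{$i$-th move} replaces the flat $F_i$ of a flag by one of the \emph{other} flats strictly between $F_{i-1}$ and $F_{i+1}$, chosen uniformly. Geometrically, it crosses a wall of the Bergman fan. Its transition matrix is symmetric, so it preserves the uniform measure on flags.

\begin{lemma}\label{lem:walk}
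For $1\le k\le r-1$ there is a random pair of flags $(\F,\G)$, each of them uniformly distributed, such that
\begin{equation}\label{eq:opposite}
G_j\vee F_k=F_{k+j}\qquad\text{for }0\le j\le r-k.
\end{equation}
For $k=1$, every pair satisfying \eqref{eq:opposite} has positive probability.
\end{lemma}

\begin{proof}
Apply the moves $a,a+1,\dots,b$, in this order, to a flag $\F$, and call the result $\F'$. We claim that
\[
F'_j\vee F_a=F_{j+1}\qquad\text{for }a-1\le j\le b.
\]
This is clear for $j=a-1$. For $j\ge a$, the flats $F'_j$ and $F_j$ are distinct and both covered by $F_{j+1}$. So by induction
\[
F_{j+1}=F'_j\vee F_j=F'_j\vee F'_{j-1}\vee F_a=F'_j\vee F_a.
\]

Now start from a uniform flag $\F$. For $a=k,k-1,\dots,1$ in turn, apply the moves $a,\dots,a+r-k-1$. Let $\F^{(a)}$ be the flag after round $a$, and put $\F^{(k+1)}=\F$. The flat $F_a$ is untouched before round $a$, so the claim gives
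\[
F^{(a)}_{a-1+j}\vee F_a=F^{(a+1)}_{a+j}\qquad\text{for }0\le j\le r-k.
\]
Hence $\G=\F^{(1)}$ satisfies \eqref{eq:opposite}. It is uniform because every move preserves the uniform measure.

Finally, suppose that a pair satisfies \eqref{eq:opposite} with $k=1$. For $1\le j\le r-1$, the flat $G_j$ lies between $G_{j-1}$ and $F_{j+1}$. It differs from $F_j$ because it does not contain $F_1$. So it is a possible outcome of the $j$-th move.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Take $(\F,\G)$ as in Lemma \ref{lem:walk}, and put $F=F_k$ and $G=G_{r-k}$. Since $F\vee G=E$ and $\rk F+\rk G=r$, submodularity gives $\rk(F\cup S)=\rk F+\rk S$ for all $S\subseteq G$. Thus $M|G$ is a spanning restriction of $M/F$. By \eqref{eq:opposite}, the part $\G|G$ of $\G$ below $G$ corresponds to the part $\F/F$ of $\F$ above $F$. Theorem \ref{thm:local}(b) now gives
\begin{equation}\label{eq:pointwise}
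\omega_{M|G}(\G|G)\preceq\omega_{M/F}(\F/F).
\end{equation}
In the same way $M|F$ is a spanning restriction of $M/G$, so $\fl(M|F)\le\fl(M/G)$. Both flags are uniform, so Theorem \ref{thm:local}(a) yields
\[
\sum_{\rk G=r-k}h_{M|G}=\fl(M)\,\Ex\bigg[\frac{\omega_{M|G}(\G|G)}{\fl(M/G)}\bigg]
\preceq\fl(M)\,\Ex\bigg[\frac{\omega_{M/F}(\F/F)}{\fl(M|F)}\bigg]=\sum_{\rk F=k}h_{M/F}.\qedhere
\]
\end{proof}

\section{CSM cycles detect projective geometries}\label{sec:equality}

In this section we prove the main theorem. A \textbf{projective geometry} is a simple connected matroid of rank at least three whose lattice of flats is modular. These are the finite projective planes and the matroids $\PG(d,q)$; see \cite[Sections 6.1 and 6.9]{Oxley}.

\begin{thm}\label{thm:main}
If $M$ has rank $r\ge3$, then
\[
\sum_{\rk p=1}\beta(M/p)\ \ge\sum_{\rk H=r-1}\beta(M|H).
\]
Equality holds if and only if $M$ is disconnected or its simplification is a projective geometry.
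\end{thm}

In positive rank the densities have no constant term. Write $b_N(\F)$ and $b_N^A(\F)$ for their linear coefficients. By Theorem \ref{thm:local}, the numbers $b_N(\F)$ sum to $\beta(N)$, and $b_N^A(\F)$ is non-decreasing in $A$. In rank at least two, Definition \ref{def:density} reads
\begin{equation}\label{eq:b}
b_N(\F)=\Ex\big[\mathbf 1_{B\text{ spans }N}\cdot b^{B/p}_{N/p}(\F/p)\big].
\end{equation}
Every subset of $P\setminus\{p\}$ occurs as $B$ with positive probability. The case of equality needs three lemmas.

\begin{lemma}\label{lem:positive}
We have $b_N(\F)>0$ if and only if $N/F_j$ is connected for all $0\le j<\rk N$.
\end{lemma}

\begin{proof}
This is clear in rank one, and we use induction. If $b_N(\F)>0$, then $\beta(N)>0$, so $N$ is connected. Moreover $b_{N/p}(\F/p)\ge b_N(\F)>0$, by \eqref{eq:b} and monotonicity. Conversely, if $N$ is connected then $B=P\setminus\{p\}$ spans. The corresponding term of \eqref{eq:b} is $b_{N/p}(\F/p)$.
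\end{proof}

\begin{lemma}\label{lem:leaf}
Let $N$ be connected of rank at least two.
\begin{enumerate}
\item[(a)] Every spanning set $A$ of points contains a point $p$ with $N/p$ connected. Consequently some $A$-flag $\F$ has $b_N(\F)>0$.
\item[(b)] Suppose $N/e$ is disconnected for some point $e$. Then there are a point $p$ and a hyperplane $H$ avoiding $p$ such that $N/p$ is connected and $N|H$ is disconnected.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $N$ is simple, of rank $s$, on the ground set $E$. If $N/e$ is disconnected, there is a partition $E\setminus e=X\sqcup Y$ into non-empty sets such that $X\cup e$ and $Y\cup e$ are flats and
\[
\rk(X\cup e)+\rk(Y\cup e)=s+1.
\]
We call $X$ and $Y$ \emph{sides} of $e$. Both flats are connected. Indeed, suppose that $Y\cup e=Y_0\sqcup Y_1$ is a separation with $e\in Y_1$. Submodularity gives $\rk(X\cup Y_1)\le\rk(X\cup e)+\rk Y_1-1$. Then $\rk Y_0+\rk(E\setminus Y_0)\le s$, which contradicts the connectedness of $N$.

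(a) Suppose $N/e$ is disconnected for every $e\in A$. Choose $e\in A$ and sides $X,Y$ of $e$ with $|X|$ as small as possible. Since $Y\cup e$ is a proper flat, there is some $e'\in A\cap X$. Contracting $e'$ does not change the restriction to $Y\cup e$. This connected set therefore lies in one side of $e'$. The other side is contained in $X\setminus e'$, a contradiction. The last assertion follows by repeating the argument in $N/p$ and applying Lemma \ref{lem:positive}.

(b) By (a) there is a point $p$ with $N/p$ connected. It differs from $e$, so we may assume $p\in X$. Any two elements of a connected matroid lie in a common cocircuit. Hence $N|(X\cup e)$ has a hyperplane $H_1$ avoiding both $p$ and $e$. Let $H_2$ be a hyperplane of $N|(Y\cup e)$ avoiding $e$, and put $H=H_1\cup H_2$. The set $H\cup e$ spans $N$, and $\rk H_1+\rk H_2=s-1$. So $H$ has rank $s-1$, and its closure avoids $e$. This closure must then meet $X\cup e$ in $H_1$ and $Y\cup e$ in $H_2$. Thus $H$ is a hyperplane, and $N|H=N|H_1\oplus N|H_2$ with both summands non-empty.
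\end{proof}

\begin{lemma}\label{lem:strict}
Suppose $N$ has rank at least two and $N/F$ is connected for every proper flat $F$, including $F=\emptyset$. If $A\subsetneq P$ spans $N$, then $b^A_N(\F)<b_N(\F)$ for some $A$-flag $\F$.
\end{lemma}

\begin{proof}
In rank two this follows from Example \ref{ex:line}. Let the rank be at least three, and fix $p\in A$. By \eqref{eq:termwise}, it is enough to find one set $B\subseteq P\setminus\{p\}$ that spans $N$, and one $A$-flag $\F$ through $p$, such that
\[
b^{(B\cap A)/p}_{N/p}(\F/p)<b^{B/p}_{N/p}(\F/p).
\]
Put $\bar A=(A\setminus\{p\})/p$. This set spans $N/p$, and every $\bar A$-flag of $N/p$ lifts to an $A$-flag of $N$. If $\bar A$ misses a point of $N/p$, take $B=P\setminus\{p\}$ and use induction.

Suppose instead that $\bar A$ contains all the points of $N/p$, so that every flag through $p$ is an $A$-flag. Choose $q\in P\setminus A$, and let $\ell=p\vee q$. Let $B$ consist of all the points of $N$ except the points of $A$ on $\ell$. Then $B/p$ contains all the points of $N/p$. The set $(B\cap A)/p$ contains all of them except $\ell$, and it spans because $N/p$ is connected. Induction gives the required flag.

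It remains to check that $B$ spans. If it lay in a hyperplane $Y$, then $q\in Y$ and every point would lie in $Y$ or in $\ell$. Since $\rk Y+\rk\ell=\rk N+1$, the contraction $N/q$ would be disconnected. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality is the comparison of linear coefficients in Theorem \ref{thm:compare} for $k=1$. By \eqref{eq:pointwise} and the last assertion of Lemma \ref{lem:walk}, equality holds if and only if
\begin{equation}\label{eq:equal}
b_{M|H}(\G)=b_{M/p}(p\vee\G)
\end{equation}
for every hyperplane $H$, every point $p$ outside $H$, and every flag $\G$ of $M|H$. If the lattice of flats is modular, then joining with $p$ identifies the lattices of $M|H$ and $M/p$, so \eqref{eq:equal} holds.

Suppose $M$ is disconnected. If $M/p$ is connected, then $p$ is a component of $M$. If $M|H$ is connected, then $H$ is a component of $M$. So complementation matches the non-zero terms of the two sums, and equality holds.

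Now let $M$ be connected, and assume \eqref{eq:equal}. We first show that $M/F$ is connected for every proper flat $F$. If not, take a counterexample $F$ of least rank $j+1$, and a flat $G\subset F$ of rank $j$. Apply Lemma \ref{lem:leaf}(b) to $M/G$. We obtain a hyperplane $H\supset G$ of $M$ and a point $p$ outside $H$, with $M/(p\vee G)$ connected and $(M|H)/G$ disconnected. The points of $H$ span $M/(p\vee G)$. By Lemma \ref{lem:leaf}(a), there is a flag $\G$ of $M|H$ with $G_j=G$ such that $M/(p\vee G_i)$ is connected for $j\le i\le r-2$. For $i<j$ this contraction is connected by the minimality of $F$. Lemma \ref{lem:positive} now shows that the right side of \eqref{eq:equal} is positive and the left side is zero, a contradiction.

Hence every contraction $M/p$ satisfies the hypothesis of Lemma \ref{lem:strict}. By that lemma and \eqref{eq:equal}, a hyperplane $H$ avoiding $p$ must account for all the points of $M/p$. In other words, every line meets every hyperplane. It follows that every hyperplane is a modular flat. Intersections of modular flats are modular \cite[Section 6.9]{Oxley}, so the lattice of flats is modular.
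\end{proof}

\section{Chern number inequalities from CSM cycles}\label{sec:chern}

In this section we apply Theorem \ref{thm:main} to tropical threefolds, and then study $\gamma(M)$ in arbitrary rank.

\subsection{Tropical threefolds}
Let $X$ be a compact tropical manifold without boundary. A neighbourhood of a point $v\in X$ is isomorphic to a neighbourhood of the origin in the Bergman fan of a \textbf{local matroid} $M_v$. By \cite{LRS2}, the CSM cycles of the charts glue to cycles on $X$. The intersection product is local, so $c_d(X)=\sum_vc_d(M_v)$ and $c_1c_{d-1}(X)=\sum_vc_1c_{d-1}(M_v)$. Only finitely many terms are non-zero.

\begin{thm}\label{thm:threefold}
Every compact tropical threefold without boundary satisfies $6c_3\le c_1c_2\le 0$. We have $c_1c_2=6c_3$ if and only if each of its connected local matroids simplifies to some $\PG(3,q)$.
\end{thm}

\begin{proof}
For a matroid $M$ of rank four, Proposition \ref{prop:gamma} gives $c_1c_2(M)\le0$ and
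\[
c_1c_2(M)-6c_3(M)=\gamma(M)=\sum_{\rk p=1}\beta(M/p)-\sum_{\rk H=3}\beta(M|H).
\]
Apply Theorem \ref{thm:main} to each $M_v$ and sum over $v$.
\end{proof}

\begin{exa}
The binary affine space $\AG(3,2)$ has $8$ points, and each contraction is a Fano plane, with $\beta=3$. Its $14$ planes are copies of $U_{3,4}$, with $\beta=1$. So $\gamma=24-14=10$. Its Chern numbers are $c_3=-6$ and $c_1c_2=-26$.
\end{exa}

\subsection{A positivity theorem in every rank}\label{sec:det}
Recall that
\[
D_M(x)=\sum_F\big(h_{M|F}(x)\,\beta(M/F)-\beta(M|F)\,h_{M/F}(x)\big),
\]
where the sum runs over all flats.

\begin{thm}\label{thm:poly}
If $r\ge3$, then $D_M(x)=\gamma(M)x^2+\dots+(W_{r-1}-W_1)x^{r-1}$, and $D_M(1+y)$ has non-negative coefficients. The polynomial $D_M$ is zero if and only if the lattice of flats is modular.
\end{thm}

Let $\bF_j(M)\subseteq\bigwedge^j\R^E$ be the span of the vectors $\bigwedge_{i\in I}\e_{F_i\setminus F_{i-1}}$, where $\F$ is a flag and $I\subseteq\{1,\dots,r\}$ has size $j$. This space is dual to the degree $j$ part of the Orlik-Solomon algebra, by \cite{Zharkov} applied to $M$ with a coloop added. Its dimension $f_j(M)$ is therefore given by
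\[
h_M(1+y)=\sum_lf_{r-l}(M)\,y^l.
\]
For $\lambda\in\R^E$ put $\lambda(S)=\sum_{i\in S}\lambda_i$, and let $\iota_\lambda$ denote contraction with $\lambda$. The proof of the theorem needs two lemmas. The first is a weak form of a theorem of Yuzvinsky \cite{Yuz}.

\begin{lemma}\label{lem:kernel}
Let $N$ have rank $s\ge1$ and ground set $E$. For generic $\lambda$ with $\lambda(E)=0$, the kernel of $\iota_\lambda$ on $\bF_s(N)$ has dimension at most $\beta(N)$.
\end{lemma}

\begin{proof}
We may assume that $N$ is simple. If every element is a coloop, then $\bF_s(N)=\bigwedge^s\R^E$, and the kernel is zero unless $s=1$. Otherwise let $p$ be an element that is not a coloop. The dual of the deletion-contraction sequence of Orlik-Solomon algebras is the exact sequence
\[
0\to\bF_{s-1}(N/p)\xrightarrow{\ \e_p\wedge\ }\bF_s(N)\to\bF_s(N\setminus p)\to0,
\]
where the last map forgets the coordinate $p$. Take $\lambda$ generic subject to $\lambda_p=\lambda(E)=0$. Then $\iota_\lambda$ commutes with both maps up to sign. By induction, its kernel has dimension at most $\beta(N/p)+\beta(N\setminus p)=\beta(N)$. The lemma follows by semicontinuity.
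\end{proof}

\begin{lemma}\label{lem:span}
For $0\le l\le r-1$, the space $\bF_{r-l}(M)$ is spanned by the vectors
\[
v_{\mathcal C}:=\e_{F_{l+1}\setminus F_l}\wedge\dots\wedge\e_{F_r\setminus F_{r-1}}=\e_{E\setminus F_l}\wedge\dots\wedge\e_{E\setminus F_{r-1}},
\]
where $\mathcal C=(F_l\subsetneq\dots\subsetneq F_r)$ runs over the chains of flats with $\rk F_i=i$.
\end{lemma}

\begin{proof}
Consider a generator indexed by $\F$ and $I$, and suppose that $i\in I$ and $i+1\notin I$ for some $i<r$. Let $A_1,\dots,A_m$ be the flats strictly between $F_{i-1}$ and $F_{i+1}$. Then
\[
\textstyle\e_{F_{i+1}\setminus A_s}=\sum_{t\ne s}\e_{A_t\setminus F_{i-1}}\qquad\text{for }1\le s\le m.
\]
This linear system is invertible since $m\ge2$. So $\e_{F_i\setminus F_{i-1}}$ is a combination of the vectors $\e_{F_{i+1}\setminus A_s}$. The other factors of the generator do not involve $F_i$. Hence the generator is a combination of generators in which $i$ is replaced by $i+1$. We repeat this until $I=\{l+1,\dots,r\}$.
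\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The constant and linear terms of $D_M$ cancel. Its degree is at most $r-1$, and the coefficient of $x^{r-1}$ is $W_{r-1}-W_1$ because each $h_N$ is monic. To compute the coefficient of $x^2$, substitute \eqref{eq:total} for $h_2(M|F)$ and $h_2(M/F)$. The sums of products of three beta invariants cancel. What remains is $\frac12\sum_F(r-2\rk F)w(F)$, which is $\gamma(M)$ by Proposition \ref{prop:gamma}.

By Lemma \ref{lem:conv}, the coefficient of $y^l$ in $D_M(1+y)$ is
\begin{equation}\label{eq:coefficient}
\sum_{l\le\rk F<r}f_{\rk F-l}(M|F)\,\beta(M/F)-(r-l)f_{r-l}(M).
\end{equation}
Fix $0\le l\le r-1$, and consider the symmetric tensor
\[
Q(\lambda):=\sum_{\mathcal C}\frac{v_{\mathcal C}\otimes v_{\mathcal C}}{\prod_{j=l}^{r-1}\lambda(E\setminus F_j)}\ \in\ \bF_{r-l}(M)^{\otimes2}.
\]
By Lemma \ref{lem:span}, it is positive definite when all the $\lambda_i$ are positive. So $\det Q$ is a non-zero homogeneous rational function of degree $-(r-l)f_{r-l}(M)$. The entries of $Q$ have at most simple poles, along the distinct hyperplanes $\lambda(E\setminus F)=0$ for $l\le\rk F<r$. The order of the pole of $\det Q$ along such a hyperplane is at most the generic rank of the residue of $Q$. We will bound this rank by $f_{\rk F-l}(M|F)\beta(M/F)$. Then \eqref{eq:coefficient} is at least the degree of the numerator of $\det Q$, and so it is non-negative.

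Let $\rk F=i$. For a chain $\mathcal C$ through $F$ we have $v_{\mathcal C}=v'\wedge v''$, where $v'\in\bF_{i-l}(M|F)$ and
\[
v''=\e_{E\setminus F_i}\wedge\dots\wedge\e_{E\setminus F_{r-1}}\in\bF_{r-i}(M/F).
\]
The parts of $\mathcal C$ below and above $F$ vary independently. So the residue is the image under the wedge product of $Q'\otimes R$, where $Q'\in\bF_{i-l}(M|F)^{\otimes2}$ and
\[
R=\sum_{F=F_i\subsetneq\dots\subsetneq F_r}\frac{v''\otimes v''}{\prod_{j=i+1}^{r-1}\lambda(E\setminus F_j)}.
\]
By Lemma \ref{lem:kernel}, it suffices to show that $(\iota_\lambda\otimes1)R=0$ when $\lambda(E\setminus F)=0$. On this hyperplane,
\[
\iota_\lambda v''=\sum_{j=i+1}^{r-1}(-1)^{j-i}\lambda(E\setminus F_j)\,v''_j,
\]
where $v''_j$ is $v''$ with the factor $\e_{E\setminus F_j}$ omitted. In the $j$-th term, $\lambda(E\setminus F_j)$ cancels against the denominator. After this cancellation only the second tensor factor $v''$ depends on $F_j$. By \eqref{eq:bal}, the sum of $\e_{E\setminus F_j}$ over all choices of $F_j$ is a combination of $\e_{E\setminus F_{j-1}}$ and $\e_{E\setminus F_{j+1}}$. Hence the sum of $v''$ over these choices is zero, as required.

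Finally, if $D_M=0$ then $W_1=W_{r-1}$, and the lattice is modular by Greene's theorem \cite{Greene}. Conversely, suppose the lattice is modular, and take $F=F_k$ and $G=G_{r-k}$ as in Lemma \ref{lem:walk}. Then $M|G$ and $M/F$ have isomorphic lattices, and so do $M|F$ and $M/G$. Thus $h_{M|F}\,\beta(M/F)=\beta(M|G)\,h_{M/G}$, and the same number of flags pass through $F$ and through $G$. Divide by this number, take expectations, and sum over $k$. The remaining terms, for $\emptyset$ and $E$, cancel each other, so $D_M=0$.
\end{proof}

\subsection{Conjecture: the sign of $\gamma$}
Theorem \ref{thm:poly} shows that $D_M(x)\ge0$ for $x\ge1$. The same inequality for small positive $x$ would give the inequality in the following statement.

\begin{conj}\label{conj}
Every matroid of rank $d+1\ge3$ satisfies
\[
|c_1c_{d-1}|\le\binom{d+1}2|c_d|.
\]
For connected matroids, equality holds only when the simplification is a projective geometry.
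\end{conj}

By Proposition \ref{prop:gamma}, the conjecture says that the average rank of a ray of $\csm_1(M)$, weighted by $w$, is at most $r/2$. Theorem \ref{thm:main} proves it for $d\le3$, and shows for every $d$ that the ranks $1$ and $r-1$ together contribute with the right sign. The other ranks cannot be paired in this way.

\begin{exa}
For $\AG(4,2)$, the sums of $w(F)$ over the flats of ranks $1,2,3,4$ are $336$, $0$, $140$ and $180$. The ranks $2$ and $3$ together contribute negatively, although $2\gamma=3(336-180)-140=328$ is positive.
\end{exa}

\end{document}
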